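\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{fact}{Fact}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\bD}{\bm D}
\newcommand{\bH}{\bm H}
\newcommand{\bU}{\bm U}
\newcommand{\bV}{\bm V}
\newcommand{\be}{\bm e}
\newcommand{\col}[2]{\begin{bmatrix}#1\\#2\end{bmatrix}}

\title{Complementary Sequence Pairs over $4^q$-QAM\\ beyond Compatible Offsets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Golay complementary sequences (GCSs) of length $2^m$ over $4^q$-QAM are usually built from the $S_m=(m!/2)4^{m+1}$ standard quaternary GCSs by adding compatible offsets. Wang, Xue and Gong obtained a number of offsets that is polynomial in $m$, of degree at most $1+\log_2q$. We replace this polynomial factor by an exponential one. By splitting one delay of the standard para-unitary product at arbitrary points, we construct at least a constant times $2^{k_qm}S_m$ GCSs, where $k_q\ge1$ for every $q\ge3$ and $k_q=q/\log_2(1+\sqrt2)+O(1)$. For $16$-QAM we raise the known linear factor to a cubic one. Two converse results are also proved. First, we determine all Golay array pairs of size $2\times\cdots\times2$ over $4^q$-QAM. It follows that the number of all compatible offsets has order $m^{\delta_q}$ for an explicit $\delta_q=q\log_54+O(1)$. Second, we find the exact order of the number of pairs of bounded mean energy that are generated by Gaussian integer unitary matrices and arbitrary delays. Among such pairs, our first construction is optimal for its energy up to a constant factor.
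\end{abstract}

\section{Introduction}

Two sequences form a Golay complementary pair (GCP) \cite{Golay} when their aperiodic autocorrelations cancel away from the origin, and each is then a Golay complementary sequence (GCS). The envelope power of a GCS never exceeds the total energy of its pair. Large families of GCSs therefore give codes with small peak power for OFDM.

Davis and Jedwab \cite{DJ} described $S_m=(m!/2)4^{m+1}$ quaternary GCSs of length $2^m$, now called standard. Most constructions over QAM combine a standard GCS with a compatible offset, and so produce $S_m$ sequences per offset. Chong, Venkataramani and Tarokh \cite{CVT} found $12m+14$ offsets for $16$-QAM, and $64$-QAM was treated in \cite{LG,Li08}. For general $4^q$-QAM, the cases I--III of Li \cite{Li10} contain linearly many offsets, and the cases IV--V of Liu, Li and Guan \cite{LLG} contain quadratically many. Budi\v{s}in and Spasojevi\'c \cite{BS14,BS18} generated these sequences, and further ones, from para-unitary (PU) products of Gaussian integer matrices.

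Wang, Xue and Gong \cite{WXG} showed that a factorization of $q$ into $t$ factors gives on the order of $m^t$ offsets. The offsets in their two constructions have at most $1+\log_2q$ free positions, and for prime $q$ they reduce to the cases I--V. All their pairs are projections of Golay array pairs (GAPs) \cite{FJP} of size $2\times\cdots\times2$. They asked for new PU matrices over QAM that would increase the number of GCSs substantially. Non-standard quaternary pairs were later added as ingredients in \cite{XWG}; an earlier example of this kind is in \cite{Li08}. As far as we know, every family constructed so far has, for fixed $q$, at most $S_m$ times a polynomial in $m$ members.

In this paper we answer the question of \cite{WXG} with a family of order $2^{k_qm}S_m$, where $k_q$ grows linearly in $q$ and does not depend on how $q$ factors. The gain over $S_m$ has order $2^m$ for $64$-QAM and $4^m$ for $256$-QAM. A second construction gives a gain of order $m^3$ for $16$-QAM. It is classical that a PU product remains complementary under arbitrary delays \cite{Bud90,BS14,SY}. The difficulty is that terms then overlap or leave gaps, so the entries need not lie in the constellation. Our observation is that a unitary matrix congruent to the identity modulo $1+\sqrt{-1}$ can be inserted at \emph{any} point inside a delay. The entries remain odd and bounded, and each insertion can be made in exponentially many ways.

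We also show that offsets cannot give such a gain. We classify the GAPs of size $2\times\cdots\times2$ over $4^q$-QAM and find the exact order of their number. The product form in this classification is that of \cite{BS18}; what we prove is that there are no other GAPs. The proof adapts the common divisor argument that Xue and Wang \cite{XW} used for PSK arrays. Finally, we count all PU products of Gaussian integer matrices with arbitrary delays, odd entries and bounded mean energy.

Section 2 fixes notation. Section 3 states the results, and Section 4 compares the counts. The two constructions are proved in Section 5 and the two converse theorems in Sections 6 and 7. Section 8 lists what remains open.

\section{Preliminaries}

We use the following notation.
\begin{itemize}
\item $q\ge1$ and $m\ge2$ are integers. Asymptotic statements refer to $m\to\infty$, with constants depending on $q$ (or on $E$ in Theorem \ref{thm4}), except for the estimates of $k_q$ and $\delta_q$.
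\item $\xi=\sqrt{-1}$, $\theta=1+\xi$, and $\|a+b\xi\|=|a|+|b|$. This norm is subadditive and submultiplicative, and it is unchanged by conjugation and by the units $\xi^c$.
\item $\alpha\in\Z[\xi]$ is \emph{odd} if $\alpha\equiv1\pmod\theta$, that is, if $\|\alpha\|$ is odd. It is \emph{primary} if $\alpha\equiv1\pmod{\theta^3}$. The four units represent the four odd classes modulo $\theta^3$. Hence an odd number is uniquely a unit times a primary number. Products and conjugates of primary numbers are primary.
\item An integer $0\le y<2^m$ is identified with $\bm x\in\{0,1\}^m$ by $y=\sum_{j=1}^mx_j2^{j-1}$.
\item $\pi$ is a permutation of $\{1,\dots,m\}$, and $x_{\pi(0)}=x_{\pi(m+1)}=0$.
\item Matrix entries are written $\bU[a,b]$ with $a,b\in\{0,1\}$, and
\[
\bH=\begin{bmatrix}1&1\\1&-1\end{bmatrix},\quad
\bD(z)=\begin{bmatrix}1&0\\0&z\end{bmatrix},\quad
\bU(\alpha,\beta)=\begin{bmatrix}\alpha&-\overline\beta\\ \beta&\overline\alpha\end{bmatrix},\quad
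\be=\col10 .
\]
\end{itemize}

\subsection{Golay Pairs and PU Products}

We identify a sequence $(F[y])_{0\le y<2^m}$ with the polynomial $F(z)=\sum_yF[y]z^y$. Then $(F,G)$ is a GCP exactly when $|F(z)|^2+|G(z)|^2$ is constant on $|z|=1$. The constant is $\sum_y(|F[y]|^2+|G[y]|^2)$, and we call it the \emph{energy} of the pair.

Likewise an array $(F[\bm x])$ is identified with $\sum_{\bm x}F[\bm x]z_1^{x_1}\cdots z_m^{x_m}$. Two arrays form a GAP when $|F|^2+|G|^2$ is constant on the torus $|z_1|=\dots=|z_m|=1$. All arrays in this paper have size $2\times\cdots\times2$. Substituting $z_j=z^{2^{j-1}}$ projects a GAP to a GCP with the same entries.

A matrix $\bU$ of order $2$ over $\Z[\xi]$ is \emph{integral unitary} if $\bU\bU^\dagger=\nu(\bU)\bm I$ with $\nu(\bU)>0$. For such matrices and any integers $e,d_1,\dots,d_n$, the vector
\begin{equation}\label{eq:pu}
\col FG=z^e\,\bU_0\bD(z^{d_1})\bU_1\cdots\bD(z^{d_n})\bU_n\be
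\end{equation}
satisfies $|F|^2+|G|^2=\prod_i\nu(\bU_i)$ on the unit circle.

\subsection{GCPs over QPSK}

\begin{fact}[\cite{DJ}]
For $c_0,\dots,c_m,c'\in\Z_4$, put
\begin{equation}\label{eq:f}
f(\bm x)=2\sum_{j=1}^{m-1}x_{\pi(j)}x_{\pi(j+1)}+\sum_{j=1}^mc_jx_j+c_0 .
\end{equation}
Then $\xi^{f}$ and $\xi^{f+2x_{\pi(1)}+c'}$ form a GCP.
\end{fact}

We call $f$ and $\xi^f$ \emph{standard}. The function $f$ determines the $c_j$, and it determines $\pi$ up to reversal. There are $S_m$ standard functions.

\subsection{GCPs over QAM}

Up to rotation and scaling, the $4^q$-QAM constellation is
\begin{equation}\label{eq:A}
\A_q=\Big\{\sum_{p=0}^{q-1}2^{q-1-p}\xi^{a_p}:a_p\in\Z_4\Big\}
=\{\alpha\in\Z[\xi]:\alpha\text{ is odd},\ \|\alpha\|<2^q\}.
\end{equation}
Indeed, the map $a+b\xi\mapsto(a+b,a-b)$ takes both sets onto the pairs of odd integers of absolute value less than $2^q$.

The constructions in \cite{CVT,LG,Li10,LLG,WXG} have the form
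\[
F=\xi^{f}\sum_p2^{q-1-p}\xi^{s^{(p)}},\qquad
G=\xi^{f}\sum_p2^{q-1-p}\xi^{s^{(p)}+\mu^{(p)}},
\]
with an offset $(s^{(p)}(\bm x))_p$ and a pairing difference $(\mu^{(p)}(\bm x))_p$. These are \emph{compatible}, for a given $\pi$, if $(F,G)$ is a GCP for all $c_0,\dots,c_m$.

A compatible offset of any algebraic degree gives a GAP. To see this, take $c_1=\dots=c_m=0$ and write $|F|^2+|G|^2=\sum_{\bm\tau\in\{-1,0,1\}^m}C(\bm\tau)\bm z^{\bm\tau}$ for the arrays. Evaluating the GCP with coefficients $\bm c$ at $z=1$ gives $\sum_{\bm\tau}C(\bm\tau)\xi^{\bm c\cdot\bm\tau}=C(\bm0)$ for all $\bm c\in\Z_4^m$. The characters $\bm c\mapsto\xi^{\bm c\cdot\bm\tau}$ are distinct, so $C(\bm\tau)=0$ for $\bm\tau\ne\bm0$.

Let $N_q(m)$ be the number of sequences that belong to a GCP of length $2^m$ over $\A_q$. Let $S_mM_q(m)$ be the number of those that belong to the projection of a GAP over $\A_q$. By the last paragraph, no construction by offsets can give more than $S_mM_q(m)$ sequences.

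\section{Main Results}

\subsection{The First Construction}

Choose $\pi$ and $c_0,\dots,c_m$ as in (\ref{eq:f}). Choose $1\le h\le m$ and put $T=2^{h-1}$. Choose integers $0<s_1<\dots<s_k<T$ and numbers $\beta_1,\dots,\beta_k\in\{\theta,-\theta\}$. The matrices $\bm K_i=\bU(1,\beta_i)$ satisfy $\nu(\bm K_i)=3$ and $\bm K_i\equiv\bm I\pmod\theta$. Define the \emph{split delay}
\begin{equation}\label{eq:W}
\bm W(z)=\bD(z^{s_1})\bm K_1\bD(z^{s_2-s_1})\bm K_2\cdots\bm K_k\bD(z^{T-s_k}).
\end{equation}
Put $\bm\Delta_h=\bm W(z)$ and $\bm\Delta_j=\bD(z^{2^{j-1}})$ for $j\ne h$, and let
\begin{equation}\label{eq:con}
\col FG=\xi^{c_0}\bH\prod_{j=1}^m\Big(\bD(\xi^{c_{\pi(j)}})\,\bm\Delta_{\pi(j)}\,\bH\Big)\,\be ,
\end{equation}
with the factors ordered from left to right. For $k=0$ we read $\bm W(z)=\bD(z^T)$, and (\ref{eq:con}) is the standard pair $(\xi^f,\xi^{f+2x_{\pi(1)}})$.

Define
\[
B_k=(1+\sqrt2)^{k+1}+(1-\sqrt2)^{k+1},\qquad k_q=\max\{k:B_k\le2^q\}.
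\]
Thus $B_0,B_1,\ldots=2,6,14,34,82,198,478,\ldots$ and $k_q=q/\log_2(1+\sqrt2)+O(1)$.

\begin{theorem}\label{thm1}
The pair (\ref{eq:con}) is a GCP of length $2^m$ with odd entries and energy $3^k2^{m+1}$. If $k\le k_q$, it is a GCP over $4^q$-QAM for every choice of the parameters. Moreover,
\[
N_q(m)\ \ge\ S_m\left(M_q(m)+\sum_{k=1}^{k_q}2^k\binom{2^{m-2}-m+1}{k}\right).
\]
In particular $N_q(m)=\Omega(2^{k_qm}S_m)$.
\end{theorem}

\begin{example}
Let $m=h=2$, $k=s_1=1$ and $\beta_1=\theta$, with $\pi$ the identity and all $c_j=0$. Then
\[
\col FG=\begin{bmatrix}1+z&1-z\\1-z&1+z\end{bmatrix}
\begin{bmatrix}1&-\overline\theta z\\ \theta z&z^2\end{bmatrix}\col11 ,
\]
so $F=(1,\,1+2\xi,\,-1,\,-1)$ and $G=(1,\,-1+2\xi,\,3,\,1)$. The autocorrelations of $F$ at the shifts $1,2,3$ are $1+4\xi$, $-2+2\xi$, $-1$, and those of $G$ are their negatives.
\end{example}

\subsection{The Second Construction}

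Since $k_2=0$, Theorem \ref{thm1} adds nothing for $16$-QAM. One insertion is still possible there if the phases are matched to the binary digits of the splitting point.

\begin{theorem}\label{thm2}
Let $k=1$ and $2\le u<v<h\le m$ in (\ref{eq:con}). Suppose that
\begin{enumerate}
\item[(1)] the lowest and highest terms in the binary expansion of $2s_1$ are $2^{u-1}$ and $2^{v-1}$;
\item[(2)] $c_j$ is even for $u<j\le v$, and $c_u+c_{v+1}+c_{v+2}+\dots+c_h$ is even.
\end{enumerate}
Then $(F,G)$ is a GCP over $16$-QAM. Moreover,
\[
N_2(m)\ \ge\ S_m\left(12m+14+\frac12\binom{m-1}3\right).
\]
\end{theorem}

Theorems \ref{thm1} and \ref{thm2} are proved in Section 5.

\subsection{All Compatible Offsets}

\begin{definition}
For primary numbers $\alpha_j,\beta_j$ $(0\le j\le m)$, put
\[
\bV_j=\begin{bmatrix}\alpha_j&\overline\beta_j\\ \beta_j&\overline\alpha_j\end{bmatrix},\qquad
\Pi(t_0,\dots,t_{m+1})=\prod_{j=0}^m\bV_j[t_j,t_{j+1}]\qquad(t_j\in\{0,1\}).
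\]
The function $\Pi$ is \emph{admissible} if all its values lie in $\A_q$. A factor $\bV_j$ is \emph{trivial} if $\alpha_j=\beta_j=1$.
\end{definition}

Complementing all the $t_j$ conjugates $\Pi$. Also, the differences $t_j-t_{j+1}$ modulo $2$ can be prescribed independently, so
\begin{equation}\label{eq:max}
\max|\Pi|=\prod_{j=0}^m\max(|\alpha_j|,|\beta_j|).
\end{equation}
Each non-trivial factor contributes at least $\sqrt5$ to this product. Define
\[
L_r=\max\{\|\alpha\|:\alpha\in\Z[\xi],\ |\alpha|^2=5^r\},\qquad
\delta_q=\max\{r:L_r<2^q\}.
\]
Thus $L_0,L_1,\ldots=1,3,7,15,35,79,175,395,\ldots$ Since $5^r\le L_r^2\le2\cdot5^r$, the $L_r$ increase and $\delta_q=q\log_54+O(1)$.

\begin{theorem}\label{thm3}
A pair $(F,G)$ is a GAP over $4^q$-QAM if and only if
\begin{equation}\label{eq:class}
\begin{aligned}
F[\bm x]&=\xi^{f(\bm x)}\,\Pi(0,x_{\pi(1)},\dots,x_{\pi(m)},0),\\
G[\bm x]&=\xi^{f(\bm x)+2x_{\pi(1)}+c'}\,\Pi(1,x_{\pi(1)},\dots,x_{\pi(m)},0)
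\end{aligned}
\end{equation}
for some $\pi$ and $f$ as in (\ref{eq:f}), some $c'\in\Z_4$ and some admissible $\Pi$. The number of distinct functions $\Pi(0,\cdot,0)$ with $\Pi$ admissible is $M_q(m)$, and
\[
M_q(m)=\Theta(m^{\delta_q}).
\]
\end{theorem}

Thus $M_q(m)$ is the number of all compatible offsets, normalized so that $\xi^{-f}F$ has primary entries. Theorem \ref{thm3} is proved in Section 6, independently of the other results.

\subsection{Optimality among Integral PU Pairs}

\begin{definition}
A GCP of length $2^m$ with odd entries is an \emph{integral PU pair} if it has the form (\ref{eq:pu}) for some $n$, some integral unitary matrices and some integers $e,d_1,\dots,d_n$.
\end{definition}

This class contains our two constructions. By Lemma \ref{lem:fac} below, it also contains every pair obtained from a compatible offset.

\begin{theorem}\label{thm4}
Fix $E\ge1$ and let $k=\lfloor\log_3E\rfloor$. The number of integral PU pairs of length $2^m$ and energy at most $2^{m+1}E$ is
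\[
\Theta(2^{km}S_m)\quad\text{if }E<2\cdot3^k,\qquad\qquad
\Theta(m^22^{km}S_m)\quad\text{if }E\ge2\cdot3^k .
\]
\end{theorem}

The proof is in Section 7. The case $E=3^k$ shows that the first construction already gives a positive proportion of all integral PU pairs with the same bound on the envelope power. The case $E=(2^q-1)^2$, together with Theorem \ref{thm1}, gives the following.

\begin{corollary}\label{cor}
The number of integral PU pairs of length $2^m$ over $4^q$-QAM is $\Omega(2^{k_qm}S_m)$ and $O(2^{(q\log_34)m}S_m)$.
\end{corollary}

\section{Enumerations}

Table \ref{tab} compares the exponents for small $q$.

\begin{table}[ht]
\centering
\caption{Growth of the number of GCSs divided by $S_m$}\label{tab}
\smallskip
\begin{tabular}{|l|ccccccc|}\hline
$q$&2&3&4&5&6&7&8\\\hline
Offsets in \cite{Li10,LLG,WXG}&$m$&$m^2$&$m^2$&$m^2$&$m^3$&$m^2$&$m^3$\\
All offsets (Theorem \ref{thm3})&$m$&$m^2$&$m^3$&$m^3$&$m^4$&$m^5$&$m^6$\\
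Theorems \ref{thm1} and \ref{thm2}&$m^3$&$2^m$&$2^{2m}$&$2^{2m}$&$2^{3m}$&$2^{4m}$&$2^{5m}$\\\hline
\end{tabular}
\end{table}

For $16$-QAM and $64$-QAM, Theorem \ref{thm3} leads to closed formulas.

\begin{proposition}\label{prop}
$M_2(m)=12m+14$ and $M_3(m)=18m^2+246m+232$.
\end{proposition}

\begin{proof}
Complementation conjugates $\Pi$, so $\Pi(0,\cdot,0)$ carries the same information as the restriction of $\Pi$ to $t_0=t_{m+1}$. We regard the variables of this restriction as the vertices of a cycle of length $n=m+1$, with one factor on each edge.

The set $\A_q$ has $a=4^{q-1}$ primary elements, of which $b=2^{q-1}$ are real. Consider first the functions with at most one non-trivial factor. There are $b$ constants, $a-b$ functions depending on exactly one given vertex, and $a^2-2a+b$ depending on both ends of a given edge. The total is $(a^2-a)n+b$. For $q=2$ there are no other functions by (\ref{eq:max}), so $M_2(m)=12n+2$.

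For $q=3$, (\ref{eq:max}) allows at most two non-trivial factors. If there are two, their largest squared moduli are $5$ and $5$, or $5$ and $9$. The second case gives a value with $\|\Pi\|=9$ and is not admissible. In the first case all entries lie in $\{1,\gamma,\overline\gamma\}$, where $\gamma=-1+2\xi$, and $\Pi$ is admissible because $L_2=7$.

Such a function is determined by the exponent of $\gamma$ in its values. This exponent is a sum of two \emph{atoms}, one from each factor. An atom is the indicator of prescribed values at the two ends of an edge ($4n$ atoms) or of a prescribed value at one vertex ($2n$ atoms). There are $\binom{6n+1}2$ unordered pairs of atoms, with repetition. Of these, $36n-3n$ involve only the ends of a single edge, and their functions were counted above.

Each remaining pair is realized by two distinct factors and gives a function not counted above. It can be recovered from its sum. Indeed, the quadratic terms of the sum show which edges carry atoms, and the other variables that occur show which vertices do. Each atom depends on a variable that the other does not, and the difference of the sum in that variable determines the atom. Hence
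\[
M_3(m)=240n+4+\binom{6n+1}2-33n=18m^2+246m+232.\qedhere
\]
\end{proof}

So the list of $16$-QAM offsets in \cite{CVT} is complete. For $64$-QAM and length $1024$ we get $M_3(10)=4492$, against $2820$ offsets in the cases I--V. This agrees with the increase of $59\%$ found numerically in \cite{BS18}, as quoted in \cite{WXG}. Theorem \ref{thm1} adds $2^{m-1}-2m+2$ to $M_3(m)$, and this is the larger term from $m=14$ on.

\section{Split Delays over QAM}

\subsection{Entries of the Sequences}

Put $s_0=0$ and $s_{k+1}=T$. For $\epsilon=(\epsilon_0,\dots,\epsilon_k)\in\{0,1\}^{k+1}$, let
\[
w_\epsilon=\prod_{i=1}^k\bm K_i[\epsilon_{i-1},\epsilon_i],\qquad
e_\epsilon=\sum_{i=0}^k\epsilon_i(s_{i+1}-s_i).
\]
Then $\bm W[a,b]$ is the sum of $w_\epsilon z^{e_\epsilon}$ over all $\epsilon$ with $\epsilon_0=a$ and $\epsilon_k=b$. Write $h=\pi(\omega)$ and define
\[
P_{ab}(z)=\sum_{\bm x:\,x_h=0}\xi^{f(\bm x)+a(c_h+2x_{\pi(\omega-1)})+2bx_{\pi(\omega+1)}}z^y .
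\]
Expanding (\ref{eq:con}) with $\bH[a,b]=\xi^{2ab}$ gives $F=\sum_\epsilon w_\epsilon z^{e_\epsilon}P_{\epsilon_0\epsilon_k}$. The two constant vectors $\epsilon$ contribute $P_{00}+z^TP_{11}$, which is the standard sequence $F_{\rm st}=\xi^f$. Therefore
\begin{equation}\label{eq:exp}
F=F_{\rm st}+\sum_{\epsilon\text{ non-constant}}w_\epsilon z^{e_\epsilon}P_{\epsilon_0\epsilon_k}.
\end{equation}
The expansion of $G$ is the same, except for the signs of some coefficients of $F_{\rm st}$ and the $P_{ab}$.

If $\epsilon$ changes value $r$ times, then $w_\epsilon$ is a unit times $\theta^r$, so $\|w_\epsilon\|=2^{\lceil r/2\rceil}$. There are $2\binom kr$ such vectors. The terms with $r=1$ are
\begin{equation}\label{eq:one}
\beta_iz^{s_i}P_{10}-\overline\beta_iz^{T-s_i}P_{01}\qquad(1\le i\le k).
\end{equation}

\begin{lemma}\label{lem:entries}
The sequences (\ref{eq:con}) have length $2^m$. Every entry $\alpha$ of either sequence is odd and satisfies $\|\alpha\|\le B_k-1$.
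\end{lemma}

\begin{proof}
We have $\deg P_{ab}=2^m-1-T$ and $0\le e_\epsilon\le T$, so all exponents in (\ref{eq:exp}) lie in $[0,2^m-1]$. The entries of $F_{\rm st}$ are units and all other terms are divisible by $\theta$, so every entry of $F$ is odd. Each coefficient of $P_{ab}$ is zero or a unit. Hence
\[
\|F[y]\|\le1+2\sum_{r=1}^k\binom kr2^{\lceil r/2\rceil}=B_k-1,
\]
where we used $2\cdot2^{\lceil r/2\rceil}=(1+\sqrt2)(\sqrt2)^r+(1-\sqrt2)(-\sqrt2)^r$. The same argument applies to $G$.
\end{proof}

\subsection{Recovering the Parameters}

A GCS may have several mates, so we must recover the parameters from $F$ alone. Call the parameters \emph{reduced} if $k\ge1$, $\pi(1)<\pi(m)$, $s_k<T/2$, and no $s_i$ belongs to $\{1,2,4,\dots\}$.

\begin{lemma}\label{lem:dist}
A sequence $F$ with reduced parameters is not congruent modulo $\theta^2$ to any standard GCS. If two reduced sets of parameters give the same $F$, and they either have the same $h$ or both have $k=1$, then they are equal.
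\end{lemma}

\begin{proof}
Let $R(z)=\sum_{\bm x:\,x_h=0}z^y$ and $R_i=(z^{s_i}+z^{T-s_i})R$. Note that $P_{ab}\equiv R\pmod\theta$.

\emph{Reduction modulo $\theta^2$.} We have $\xi^c\equiv1+c\theta\pmod{\theta^2}$. By (\ref{eq:exp}) and (\ref{eq:one}),
\[
F[y]\equiv1+\theta\lambda(y)\pmod{\theta^2},\qquad
\lambda(y)=f(\bm x)+\sum_iR_i[y]\bmod2 .
\]
Modulo $2$ we have $(1+z)R\equiv1+z^T+z^{2T}+\dots+z^{2^m-T}$, and the $2k$ residues $\pm s_i$ modulo $T$ are distinct. So, for $1\le y<2^m$, the parity of $\sum_iR_i$ changes between $y-1$ and $y$ exactly on the non-empty set
\[
Y=\{y:\ y\equiv\pm s_i\!\!\pmod T\text{ for some }i\}.
\]
A power of two is congruent modulo $T$ to $0$ or to a power of two not exceeding $T/2$. It therefore lies outside $Y$. Hence, modulo $2$,
\[
\lambda(0)\equiv c_0,\qquad
\lambda(2^{j-1})-\lambda(2^{j-1}-1)\equiv c_1+\dots+c_j\quad(1\le j\le m).
\]
Thus $F$ determines $f$ modulo $2$, and then $Y$. If $F$ were congruent to a standard $\xi^{f'}$, the same formulas would give $\lambda\equiv f'\equiv f\pmod2$, and $Y$ would be empty. This proves the first claim.

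If $h$ is known, then $Y\cap(0,T/2)=\{s_1,\dots,s_k\}$. If $k=1$, the two smallest elements of $Y$ are $s_1$ and $T-s_1$. In both cases we have recovered $h$, $k$ and the $s_i$.

\emph{Reduction modulo $\theta^3$.} Each coefficient of each term in the sum in (\ref{eq:exp}) is now known up to sign, and it is divisible by $\theta$. Since $\theta^3$ divides $2\theta$, the sum is known modulo $\theta^3$. So $F_{\rm st}$ is known modulo $\theta^3$. This determines $f$, and hence $\pi$ and the $c_j$.

\emph{Reduction modulo $\theta^4$.} Suppose we change the sign of $\beta_i$ for all $i$ in a non-empty set $I$. The terms with $r\ge2$ change by multiples of $2\theta^2$, and so by multiples of $\theta^4$. By (\ref{eq:one}), $F$ changes by $\theta^3\sum_{i\in I}R_i$ modulo $\theta^4$. This is non-zero at $y=\min_{i\in I}s_i$. So the $\beta_i$ are determined too.
\end{proof}

\subsection{Proofs of Theorems \ref{thm1} and \ref{thm2}}

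By Theorem \ref{thm3}, each of the $S_mM_q(m)$ sequences that come from GAPs is congruent modulo $\theta^3$ to a standard GCS. By Lemma \ref{lem:dist}, none of them arises from reduced parameters.

\begin{proof}[Proof of Theorem \ref{thm1}]
The product (\ref{eq:con}) has the form (\ref{eq:pu}), with $m+1$ matrices having $\nu=2$ and $k$ matrices having $\nu=3$. So it is a GCP of energy $3^k2^{m+1}$. By Lemma \ref{lem:entries} and (\ref{eq:A}), its entries lie in $\A_q$ when $B_k\le2^q$.

Take $h=m$. There are $2^{m-2}-m+1$ positive integers below $T/2=2^{m-2}$ that are not powers of two. For each $k\ge1$ this gives $2^k\binom{2^{m-2}-m+1}kS_m$ reduced sets of parameters. By Lemma \ref{lem:dist}, all the resulting sequences are distinct.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Write $s=s_1$ and $\beta=\beta_1$. Then $2s<2^v\le T$, and
\[
F[y]=F_{\rm st}[y]+\beta P_{10}[y']-\overline\beta P_{01}[y''],\qquad y'=y-s,\quad y''=y-T+s .
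\]
If at most one of the last two terms is non-zero, then $\|F[y]\|\le3$.

Suppose both are non-zero, and let $\bm x',\bm x''$ be the digits of $y',y''$. We have $x'_h=x''_h=0$ and $0<y'-y''=T-2s<T$. So the digits above position $h$ agree, and the residues of $y''$ and $y'$ modulo $T$ lie in $[0,2s)$ and $[T-2s,T)$ respectively. It follows that $x''_j=0$ and $x'_j=1$ for $v<j<h$. Since $T-2s$ is an odd multiple of $2^{u-1}$, the digits agree below position $u$ and differ at position $u$. The coefficients $c_{u+1},\dots,c_v$ are even, so
\[
f(\bm x')-f(\bm x'')\equiv c_u+\sum_{v<j<h}c_j\equiv c_h\pmod2
\]
by condition (2). Hence $P_{10}[y']=\pm P_{01}[y'']$. The last two terms therefore add up to a unit times $\beta\pm\overline\beta$, which is twice a unit. Again $\|F[y]\|\le3$. Signs played no role, so the same bound holds for $G$. The entries are odd by Lemma \ref{lem:entries}, so they lie in $\A_2$.

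There are $\binom{m-1}3$ triples $(u,v,h)$. For each there are $2^{v-u-1}$ values of $s$, two values of $\beta$, and $2^{-(v-u+1)}S_m$ standard functions satisfying (2). This makes $S_m/2$ sets of parameters with $\pi(1)<\pi(m)$. They are reduced, and $s$ determines $u$ and $v$. Lemma \ref{lem:dist} and Proposition \ref{prop} now give the bound on $N_2(m)$.
\end{proof}

\section{GAPs and PU Matrices over QAM}

\subsection{Factorization over the Gaussian Integers}

The induction below follows Xue and Wang \cite{XW}, who treated arrays of roots of unity. We take the greatest common divisor over $\Z[\xi]$ instead of $\mathbb C$, which makes all the factors integral.

\begin{lemma}\label{lem:fac}
Let $(F,G)$ be a GAP of any dimension $m\ge0$ with odd entries. Then
\[
\col FG=\bU_0\bD(z_{\pi(1)})\bU_1\cdots\bD(z_{\pi(m)})\bU_m\be
\]
for some $\pi$, where each $\bU_j$ is of the form $\bU(\alpha,\beta)$ with $\alpha$ and $\beta$ odd.
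\end{lemma}

\begin{proof}
For $m=0$ take $\bU_0=\bU(F,G)$. Let $m\ge1$. Call a polynomial \emph{full} on a set $Z$ of variables if it involves only these variables, has degree one in each, and has $2^{|Z|}$ odd coefficients. If a full polynomial is a product of two polynomials over $\Z[\xi]$, then the factors involve complementary subsets of $Z$. The coefficients of the product are then the pairwise products of their coefficients, so both factors are full.

Write $F=F_0+z_mF_1$ and $G=G_0+z_mG_1$. Let $C$ be a greatest common divisor of $F_0$ and $G_0$ in the unique factorization domain $\Z[\xi][z_1,\dots,z_{m-1}]$, and write $F_0=AC$ and $G_0=BC$. Then $A,B$ are coprime and full on some set $Z_1$, and $C$ is full on the complementary set $Z_2$.

Let $\mu$ be the product of the variables in $Z_1$. Put $A^*=\mu\overline A(\bm z^{-1})$ and $B^*=\mu\overline B(\bm z^{-1})$. These polynomials are full on $Z_1$. They are coprime, because $A\mapsto\overline A(\bm z^{-1})$ is an automorphism of the Laurent polynomial ring and no variable divides $A^*$.

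The coefficient of $z_m$ in $|F|^2+|G|^2$ is $F_1\overline F_0(\bm z^{-1})+G_1\overline G_0(\bm z^{-1})$, and it vanishes. So $F_1A^*+G_1B^*=0$. Hence $F_1=-B^*C'$ and $G_1=A^*C'$ for a polynomial $C'$ over $\Z[\xi]$, which must be full on $Z_2$. Thus
\begin{equation}\label{eq:split}
\col FG=\begin{bmatrix}A&-B^*\\B&A^*\end{bmatrix}\bD(z_m)\col C{C'} .
\end{equation}
On the torus this gives $|F|^2+|G|^2=(|A|^2+|B|^2)(|C|^2+|C'|^2)$. The left side is a positive constant, and the two factors involve disjoint sets of variables. So both factors are constant, and $(A,B)$ and $(C,C')$ are GAPs of smaller dimension with odd entries.

By induction both have the stated form. In particular $(A,B)^T=\bm M\be$, where $\bm M$ is a product of the stated kind in the variables $Z_1$. On the torus, $\bm M$ is a positive multiple of a unitary matrix of determinant $\mu$. Its second column is therefore $(-B^*,A^*)^T$. So $\bm M$ is the first matrix in (\ref{eq:split}), and the lemma follows.
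\end{proof}

\subsection{Proof of Theorem \ref{thm3}}

\emph{The classification.} Let $(F,G)$ be a GAP over $\A_q$. In Lemma \ref{lem:fac}, write $\bU_j=\bU(\xi^a\alpha_j,\xi^b\beta_j)$ with $\alpha_j,\beta_j$ primary. Checking the four entries gives
\[
\bU_j[t,t']=\xi^{2tt'+a+(b-a)t+(2-a-b)t'}\,\bV_j[t,t'].
\]
The entries $F[\bm x]$ and $G[\bm x]$ are equal to $\prod_j\bU_j[t_j,t_{j+1}]$, where $t_j=x_{\pi(j)}$ for $1\le j\le m$, $t_{m+1}=0$, and $t_0$ is $0$ for $F$ and $1$ for $G$. This gives (\ref{eq:class}). The values of $\Pi$ with $t_{m+1}=0$ lie in $\A_q$, and the other values are their conjugates. So $\Pi$ is admissible.

Conversely, the matrices with entries $(-1)^{tt'}\bV_j[t,t']$ are integral unitary, and the linear and constant terms of the exponents in (\ref{eq:class}) correspond to diagonal unitary factors. So (\ref{eq:class}) is the first column of a PU product, and it is a GAP over $\A_q$.

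The array $F$ determines its unit part $\xi^f$ and its primary part, and $f$ determines $\pi$ up to reversal. The set of admissible functions is closed under reversal of the variables, since $\bV_j^T$ has the same form as $\bV_j$. So the number of arrays $F$ is $S_m$ times the number of functions $\Pi(0,\cdot,0)$.

\emph{The lower bound.} Let $\gamma=-1+2\xi$, which is primary with $|\gamma|^2=5$. Choose $I\subset\{1,\dots,m\}$ of size $\delta_q$. Take $(\alpha_j,\beta_j)=(\gamma,\overline\gamma)$ for $j\in I$, and let the other factors be trivial. Every value of $\Pi$ has squared modulus $5^{\delta_q}$, so $\Pi$ is admissible. It depends on exactly the variables $t_j$ with $j\in I$. Hence $M_q(m)\ge\binom m{\delta_q}$.

\emph{The upper bound.} By (\ref{eq:max}), an admissible $\Pi$ has $O(1)$ non-trivial factors, and each has $O(1)$ possible values. Group the indices of these factors into maximal runs of consecutive integers. There are $O(m^r)$ admissible functions with $r$ runs. It remains to show that $L_r<2^q$.

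The product over the $i$-th run takes some odd non-unit value $\gamma_i$, and by complementation it also takes the value $\overline\gamma_i$. Different runs involve disjoint sets of variables. So $\A_q$ contains every product obtained from $\gamma_1\cdots\gamma_r$ by conjugating some of the factors. Each $|\gamma_i|^2$ is $5$, $9$, or at least $13$. We find such a product $\alpha$ with $\|\alpha\|\ge L_r$ in each of three cases.
\begin{itemize}
\item If all $|\gamma_i|^2=5$, the products include, up to units, every Gaussian integer of squared modulus $5^r$. One of them has $\|\alpha\|=L_r$.
\item If one $|\gamma_i|^2$ is $9$ and the others are $5$, then that $\gamma_i$ is $3$ times a unit. One product has $\|\alpha\|=3L_{r-1}$, and $3L_{r-1}\ge L_r$ by submultiplicativity.
\item Otherwise every product has $\|\alpha\|^2\ge|\alpha|^2\ge\min(\frac{13}5,\frac{81}{25})\,5^r>2\cdot5^r\ge L_r^2$.
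\end{itemize}
Thus $L_r<2^q$, that is, $r\le\delta_q$. \qed

\section{Counting Integral PU Pairs}

\subsection{Structure Modulo $\theta$}

Let $\bm J$ be the all-one matrix and $\bm X=\bm J-\bm I$. The next lemma shows that oddness of the entries forces the delays to arise by splitting powers of two.

\begin{lemma}\label{lem:str}
Every integral PU pair has a representation (\ref{eq:pu}) in which $e=0$, all $d_i>0$, and no $\bU_i$ has a zero entry. Let $i_0<\dots<i_l$ be the indices with $\bU_i\equiv\bm J\pmod\theta$ in such a representation. Then $i_0=0$, $i_l=n$, and the numbers
\[
T_b=\sum_{i_{b-1}<i\le i_b}d_i\qquad(1\le b\le l)
\]
are powers of two with sum $2^m-1$.
\end{lemma}

\begin{proof}
Take a representation with $n$ minimal. Then $n\ge1$ and no $d_i$ is zero. Since $\bD(z^{-d})=z^{-d}\bm X\bD(z^d)\bm X$, we may assume that all $d_i>0$.

An integral unitary matrix with a zero entry is diagonal or antidiagonal. It can be moved past a delay, up to the sign of the delay and a power of $z$. If $\bU_i$ were such a matrix, we could merge two delays (for $0<i<n$) or remove the last delay (for $i=n$). So $\bU_1,\dots,\bU_n$ have no zero entries. Both components of $\bU_1\bD(z^{d_2})\cdots\bU_n\be$ then have non-zero constant terms. If $\bU_0$ had a zero entry, the lowest terms of $F$ and $G$ would have different degrees, which is false. Therefore the lowest and highest degrees in $F$ are $e$ and $e+\sum d_i$. This gives $e=0$ and $\sum d_i=2^m-1$.

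In an integral unitary matrix the two diagonal entries have the same modulus, and so do the other two. Hence each $\bU_i$ is congruent to $\bm0$, $\bm I$, $\bm X$ or $\bm J$ modulo $\theta$. We have
\begin{equation}\label{eq:mod}
F\equiv1+z+\dots+z^{2^m-1}\equiv(1+z)^{2^m-1}\pmod\theta .
\end{equation}
So $\bm0$ does not occur. Also $\bm J$ does occur, since otherwise $F$ would reduce to zero or a monomial.

Modulo $\theta$, the product strictly between $\bU_{i_{b-1}}$ and $\bU_{i_b}$ is a diagonal or antidiagonal matrix $\bm M_b$ with entries $z^{u_b}$ and $z^{T_b-u_b}$, where $0\le u_b\le T_b$. Since $\bm J\bm M_b\bm J=(z^{u_b}+z^{T_b-u_b})\bm J$, the reduction of $F$ is a monomial times $\prod_b(z^{u_b}+z^{T_b-u_b})$. Comparing the highest and lowest degrees with (\ref{eq:mod}) gives
\[
2^m-1=\sum_b|T_b-2u_b|\le\sum_bT_b\le\sum_id_i=2^m-1 .
\]
So $i_0=0$, $i_l=n$, and $u_b\in\{0,T_b\}$ for all $b$. Thus $\prod_b(1+z^{T_b})=(1+z)^{2^m-1}$ in $\mathbb F_2[z]$. If some $T_b$ had an odd factor greater than $1$, the left side would have a root other than $1$ in the algebraic closure of $\mathbb F_2$. So every $T_b$ is a power of two.
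\end{proof}

\subsection{Proof of Theorem \ref{thm4}}

\emph{The upper bound.} Take a representation as in Lemma \ref{lem:str}. Merging two equal numbers $T_b$ as long as possible ends with $\{1,2,\dots,2^{m-1}\}$. So $l=m+p$ with $p\ge0$, and the multiset $\{T_b\}$ is obtained from that set by $p$ successive halvings.

A matrix congruent to $\bm J$ has $\nu=2$ or $\nu\ge6$. Let $g$ be the number of them with $\nu\ge6$. Each of the remaining $k'=n-l$ matrices has an odd entry and a non-zero even entry in each row, so it has $\nu\ge3$. The energy is $\prod_i\nu(\bU_i)$, and therefore
\begin{equation}\label{eq:budget}
2^p\,3^{g+k'}\le E,\qquad \nu(\bU_i)\le2E\quad\text{for all }i.
\end{equation}
In particular $p$, $g$ and $k'$ are bounded. Fix them and count the representations.
\begin{itemize}
\item There are $O(m^p)$ multisets $\{T_b\}$, and each has at most $(m+p)!=O(m^pm!)$ orderings.
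\item The $k'$ remaining matrices $\bU_i$ are located by the partial sums $d_1+\dots+d_i<2^m$. There are at most $2^{k'm}$ choices, after which all the delays are known.
\item The $g$ matrices with $\nu\ge6$ that are congruent to $\bm J$ can be placed in $O(m^g)$ ways. These and the $k'$ remaining matrices have $O(1)$ possible values.
\item Every other matrix has unit entries, so it is of the form $\xi^a\bD(\xi^b)\bH\bD(\xi^{b'})$. After collecting the scalars, and the diagonal factors next to each delay, there are at most $4^{n+3}=O(4^m)$ choices.
\end{itemize}
This gives $O(m^{2p+g}2^{k'm}S_m)$ pairs. By (\ref{eq:budget}) we have $k'\le k$, and the terms with $k'<k$ are $o(2^{km}S_m)$. If $k'=k$, then $2^p3^g\le E/3^k<3$. So $g=0$ and $p\le1$, and $p=1$ requires $E\ge2\cdot3^k$. Both upper bounds follow.

\emph{The lower bound.} The reduced parameters with $h=m$ give $\Omega(2^{km}S_m)$ pairs of energy $3^k2^{m+1}$; for $k=0$ use the standard pairs. This settles the case $E<2\cdot3^k$.

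Now let $E\ge2\cdot3^k$. Choose $1\le j\le m-2$, and replace $2^j$ in the list $1,2,\dots,2^{m-1}$ by two further copies of $2^{j-1}$. Arrange the $m+1$ delays in any of the $(m+1)!/6$ orders. Form a product as in (\ref{eq:con}) with $c_0=0$, with $m+2$ factors $\bH$, and with an arbitrary factor $\bD(\xi^c)$ before each of the $m+1$ delays. Split the delay $2^{m-1}$ as in (\ref{eq:W}), with all $\beta_i=\theta$. Both resulting polynomials have degree $2^m-1$ and are congruent to $(1+z)^{2^m-1}$ modulo $\theta$. So they form an integral PU pair of energy $2\cdot3^k\,2^{m+1}$.

The factors can be read off from the pair, from left to right. Indeed, a tail $\bU_i\cdots\be$ of the product has constant term $(1,1)^T$ if $\bU_i=\bH$ and $(1,\theta)^T$ if $\bU_i=\bU(1,\theta)$. So the tail determines $\bU_i$. After we multiply by $\bU_i^{-1}$, the lowest term of the second component is $\xi^cz^d$ or $\theta\xi^cz^d$, which determines the next factor $\bD(\xi^cz^d)$. The pairs are therefore distinct, and their number is
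\[
(m-2)\,\frac{(m+1)!}6\,4^{m+1}\binom{2^{m-1}-1}k=\Omega(m^22^{km}S_m).
\]
This completes the proof. \qed

\section{Concluding Remarks}

Compatible offsets, and more generally arrays of size $2\times\cdots\times2$, give exactly $\Theta(m^{\delta_q}S_m)$ GCSs of length $2^m$ over $4^q$-QAM. Split delays give a larger order for every $q\ge2$, and an exponentially larger one for every $q\ge3$. So for each $q\ge2$, the proportion of GCSs that come from such arrays tends to zero.

We have not determined the order of $N_q(m)$ itself, and three questions remain.
\begin{enumerate}
\item Theorem \ref{thm4} is sharp under a bound on the energy. Under the bound on the entries imposed by $\A_q$, Corollary \ref{cor} only places the exponent of $2^m$ between about $0.786q$ and $1.262q$. What is the correct constant?
\item Is an exponential gain over $S_m$ possible for $16$-QAM?
\item Every GCP has a PU factorization over $\mathbb C$ \cite{BS14}, but Theorem \ref{thm4} needs integral factors. Is $N_q(m)\le2^{O(m)}S_m$ without this assumption? We do not know the answer even for $q=1$.
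\end{enumerate}

\end{document}
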